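\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}

\begin{document}

\title[Ergodic Averages Along Primes with Missing Digits]{Pointwise Convergence of Ergodic Averages Along Primes with Missing Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a base $d\geq3$ and digits $0\in D\subsetneq\{0,1,\dots,d-1\}$. Let $\CC_N$ be the set of positive integers up to $N$ all of whose digits lie in $D$, and let $\PP_N$ be the set of primes in $\CC_N$. When $D$ omits one digit and $d>2\cdot10^6$, and more generally under a Fourier condition due to Maynard, we show that
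\[
\frac1{|\PP_N|}\sum_{a\in\PP_N}f(T^ax)
\]
converges almost everywhere, for every $\sigma$-finite measure-preserving system and every $f\in L^p$, $1<p<\infty$. The accompanying maximal inequality,
\[
\Big\|\sup_{N\geq d}\frac{\log N}{|\CC_N|}\sum_{a\in\PP_N}|f(T^ax)|\Big\|_{L^p}\lesssim_{d,D,p}\|f\|_{L^p},
\]
is proved in every base and for every set of digits. In particular it applies to the primes with a missing nonzero decimal digit. The main tool is a multi-frequency maximal estimate for averages along integer Cantor sets.
\end{abstract}

\maketitle

\section{Introduction}

Given $d\geq3$ and $D\subsetneq\{0,1,\dots,d-1\}$ with $0\in D$ and $q:=|D|\geq2$, consider the integer Cantor set and its primes,
\[
\CC:=\Big\{\sum_{j=0}^Ja_jd^j:J\geq0,\ a_j\in D\Big\},\qquad
\CC_N:=\CC\cap[1,N],\qquad
\PP_N:=\{a\in\CC_N:a\text{ prime}\}.
\]
If the digits have a common factor then $\CC$ contains at most one prime, so we assume throughout that $\gcd D=1$.

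Although $\CC_N$ has only about $N^{\log q/\log d}$ elements, Maynard showed that it contains primes in the expected proportion when $D$ is large enough. He found an asymptotic formula in large bases \cite{M1}, and the correct order of magnitude for one missing decimal digit \cite{M2}. In large bases these primes are now known to satisfy a three-primes theorem, by Leng--Sawhney \cite{LS}, and equidistribution and recurrence theorems, by Burgin \cite{Bu}. In ergodic theory, Bourgain \cite{B1} and Wierdl \cite{W} proved that averages along the sequence of all primes converge almost everywhere for $f\in L^p$, $p>1$; this fails for $p=1$ \cite{LaV}. Norm convergence along $\CC$ was studied in \cite{B+,KS}, and our starting point is the following theorem of Brokering Pinilla, Iosevich and Krause.

\begin{theorem}[{\cite[Theorem 1.2]{BIK}}]\label{t:BIK}
If $(X,\nu,T)$ is a $\sigma$-finite measure-preserving system and $f\in L^p(X)$, $2\leq p<\infty$, then $|\CC_N|^{-1}\sum_{a\in\CC_N}f(T^ax)$ converges almost everywhere.
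\end{theorem}

Here we impose both constraints at once, and study
\begin{equation}\label{e:avg}
\Pi_Nf(x):=\frac1{|\PP_N|}\sum_{a\in\PP_N}f(T^ax).
\end{equation}
Pointwise theorems are known along certain thin sets of primes, such as the Piatetski-Shapiro primes \cite{Mi,Tr}. Their proofs use that the Fourier transform of the thin set is uniformly close to that of all the primes. This fails for $\PP_N$, which inherits the large Fourier coefficients of $\CC$. Nor does Theorem \ref{t:BIK} pass to $\PP_N$, which has density zero in $\CC_N$.

To state our main result, set
\begin{equation}\label{e:kappa}
m(t):=\frac1q\sum_{a\in D}e^{-2\pi iat},\qquad
\kappa:=\sup_{t}\sum_{b=0}^{d-1}\Big|m\Big(t+\frac bd\Big)\Big|.
\end{equation}

\begin{theorem}\label{t:main}
Suppose that $\kappa<d^{1/5}$ and that some digit in $D$ is coprime to $d$. Then for every $\sigma$-finite measure-preserving system $(X,\nu,T)$ and every $f\in L^p(X)$, $1<p<\infty$, the averages \eqref{e:avg} converge almost everywhere. If $\nu$ is a probability measure and $T$ is totally ergodic, the limit is $\int f\,d\nu$.
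\end{theorem}

The hypothesis is essentially the one under which Maynard obtains his asymptotic formula. In particular, it holds whenever $D$ omits a single digit and $d>2\cdot10^6$; see \eqref{e:onedigit}.

The maximal inequality behind Theorem \ref{t:main} needs no such hypothesis. It holds even for digit sets which are not known to produce infinitely many primes.

\begin{theorem}\label{t:max}
For all $d$ and $D$, every $\sigma$-finite measure-preserving system, and every $1<p<\infty$,
\[
\Big\|\sup_{N\geq d}\frac{\log N}{|\CC_N|}\sum_{a\in\PP_N}|f(T^ax)|\Big\|_{L^p(X)}\lesssim_{d,D,p}\|f\|_{L^p(X)}.
\]
\end{theorem}

Both theorems rest on an estimate in sequence space. Let $\DD_n:=\CC\cap[0,d^n)$. For a weight $w:\Z\to\mathbb C$ and an integer $y\geq0$, define
\begin{equation}\label{e:block}
B^w_{n,y}f(x):=\frac1{q^n}\sum_{a\in d^ny+\DD_n}w(a)f(x-a).
\end{equation}
Let $\FF_Q\subset\T$ be the set of fractions whose denominator is at most $Q$ and coprime to $d$.

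\begin{theorem}\label{t:multi}
For every $\varepsilon>0$ there is $K=K(d,D,\varepsilon)$ with the following property. If $Q\geq2$ is an integer and $w(a)=\sum_{\theta\in\FF_Q}\lambda_\theta e^{2\pi i\theta a}$ with $|\lambda_\theta|\leq1$, then
\[
\Big\|\sup_{n\geq K\log Q}|B^w_{n,y}f|\Big\|_{\ell^2(\Z)}\lesssim_{d,D,\varepsilon,y}Q^\varepsilon\|f\|_{\ell^2(\Z)}.
\]
\end{theorem}

This is an analogue of Bourgain's multi-frequency lemma \cite{B2}. His proof uses that an average over a long interval is almost constant on short intervals, and Cantor averages have no such property. We show that they are instead almost invariant along the progression $d^j\cdot\{1,\dots,Q^2\}$, for a value of $j$ found by pigeonholing. Since multiplication by $d$ permutes $\FF_Q$, this progression separates the frequencies just as well as an interval does.

Combined with \cite{M2}, Theorem \ref{t:max} has the following consequence in base ten.

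\begin{cor}\label{c:ten}
Let $d=10$, let $D$ omit one nonzero digit, and let $1<p<\infty$. Then $\sup_N|\Pi_Nf|$ is bounded on $L^p(X)$ for every $\sigma$-finite measure-preserving system. If moreover $T$ is an automorphism of a probability space with absolutely continuous spectrum on the mean-zero functions, for instance a Kolmogorov automorphism, then $\Pi_Nf\to\int f\,d\nu$ almost everywhere for all $f\in L^p(X)$.
\end{cor}

We do not prove convergence for general systems in small bases. Proposition \ref{p:cond} reduces that problem, in every base, to the exponential sum estimate \eqref{e:FU}. Some arithmetic input is unavoidable: convergence for finite rotations already says that $\PP_N$ has a limiting distribution in residue classes, which to our knowledge is open in base ten. We also leave open the case of polynomial iterates $T^{P(a)}$, $a\in\PP_N$.

Section \ref{s:prelim} contains notation and quoted results. We prove Theorem \ref{t:multi} in Section \ref{s:multi}, and pass from $\ell^2$ to $\ell^p$ in Section \ref{s:lp}. Section \ref{s:primes} supplies the number theory. Theorems \ref{t:max} and \ref{t:main} are proved in Section \ref{s:proofs}, and Corollary \ref{c:ten} in Section \ref{s:ten}.

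\section{Preliminaries}\label{s:prelim}

\subsection{General Notation}
We write $e(t):=e^{2\pi it}$, let $\|t\|$ be the distance from $t$ to $\Z$, and put
\[
\widehat f(\beta):=\sum_{x\in\Z}f(x)e(-\beta x),\qquad S_hf(x):=f(x-h).
\]
The symbols $\mu,\varphi,\tau$ denote the M\"obius, Euler and divisor functions. We set $\Lambda'(a):=\log a$ if $a$ is prime and $\Lambda'(a):=0$ otherwise. The Ramanujan sum
\[
c_k(a):=\sum_{b\in(\Z/k\Z)^\times}e(ab/k)
\]
is multiplicative in $k$, and $|c_k(a)|\leq\gcd(k,a)$. A sum $\sum^\flat$ runs over squarefree positive integers coprime to $d$.

For a sequence in a normed space, its $r$-variation is
\[
\mathcal V^r(z_n):=\sup_{n_0<\dots<n_J}\Big(\sum_{j=1}^J|z_{n_j}-z_{n_{j-1}}|^r\Big)^{1/r}.
\]
By Calder\'on's transference principle \cite{C}, maximal and square function estimates for convolution operators on $\ell^p(\Z)$ remain true on any $\sigma$-finite system when $f(x-a)$ is replaced by $f(T^ax)$. We use the same symbols for the transferred operators.

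\subsection{Asymptotic Notation}
Both $X\lesssim Y$ and $X=O(Y)$ mean $|X|\leq CY$. From now on $C$ may depend on $d$ and $D$, and on the exponents $p,r,s,\varepsilon$ in use. Dependence on $y$ is shown by a subscript.

\subsection{Cantor-Set Notation}
We abbreviate $B^w_n:=B^w_{n,0}$, and write $B_n$ when $w\equiv1$. Then
\[
B_n=M_0M_1\cdots M_{n-1},\qquad M_j:=\frac1q\sum_{a\in D}S_{ad^j},
\]
and $B_n$ has the multiplier
\[
P_n(t):=\prod_{j=0}^{n-1}m(d^jt).
\]
Since $1$ is an integer combination of the digits and $0\in D$, we have $1-|m(t)|^2\gtrsim\|t\|^2$. Hence, for some $c>0$,
\begin{equation}\label{e:rho}
|m(t)|\leq e^{-c\|t\|^2},\qquad\rho:=\sup_{\|t\|\geq1/2d}|m(t)|<1.
\end{equation}

\begin{lemma}\label{l:basic}
For all $t\in\T$ and $n_0\geq0$,
\begin{align}
\sum_{n\geq n_0}|P_n(t)|\,\|d^nt\|&\lesssim|P_{n_0}(t)|,\label{e:TV}\\
|P_{n_0}(t)|^2\sum_{j<n_0}\|d^jt\|^2&\lesssim1.\label{e:influence}
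\end{align}
Moreover $P_n(t)\to0$ unless $d^jt\in\Z$ for some $j$.
\end{lemma}

\begin{proof}
Call $j$ large if $\|d^jt\|\geq1/2d$. If $j$ is not large then $\|d^{j+1}t\|=d\|d^jt\|$. So the sum of $\|d^jt\|$ is at most $1$ over any run of consecutive indices in which only the last may be large. As $|P_n(t)|$ is nonincreasing and is multiplied by at most $\rho$ at each large index, \eqref{e:TV} follows. If no $d^jt$ is an integer there are infinitely many large indices, which gives the last claim. Finally, \eqref{e:influence} follows from \eqref{e:rho} and the boundedness of $xe^{-2cx}$ on $[0,\infty)$.
\end{proof}

For an integer $s\geq1$, let
\[
\kappa_s:=\sup_t\sum_{b=0}^{d-1}|m(t+b/d)|^s,
\]
so that $\kappa_1=\kappa$. At most one of the points $t+b/d$ lies at distance less than $1/2d$ from $\Z$, so $1\leq\kappa_s\leq1+d\rho^s$, and $\kappa_s\to1$ as $s\to\infty$. Also $\kappa\geq\sum_b|m(b/d)|^2=d/q>1$.

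If $D$ omits one digit then $(d-1)|m(t)|\leq1+1/(2\|t\|)$. Among the points $t+b/d$, the $(i+1)$st closest to $\Z$ is at distance at least $i/2d$ from it. Thus, for $d\geq100$,
\begin{equation}\label{e:onedigit}
\kappa\leq1+\frac1{d-1}\sum_{i=1}^{d-1}\Big(1+\frac di\Big)\leq3+\log d,
\end{equation}
which is less than $d^{1/5}$ when $d>2\cdot10^6$.

\subsection{Quoted Inequalities}
We use the following estimate of Brokering Pinilla, Iosevich and Krause.

\begin{proposition}[{\cite[Proposition 4.1]{BIK}}]\label{p:BIK}
For $r>2$, $\ \|\mathcal V^r(B_nf:n\geq0)\|_{\ell^2}\lesssim\|f\|_{\ell^2}$.
\end{proposition}

On each residue class modulo $d^{n_0}$, the operator $M_{n_0}\cdots M_{n-1}$ acts as a copy of $B_{n-n_0}$. So Proposition \ref{p:BIK} gives, uniformly in $n_0$,
\begin{equation}\label{e:tail}
\Big\|\sup_{n\geq n_0}|B_nf|\Big\|_{\ell^2}+\big\|\mathcal V^r(B_nf:n\geq n_0)\big\|_{\ell^2}\lesssim\|B_{n_0}f\|_{\ell^2}.
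\end{equation}

We also need three classical facts; see \cite[Chapters 25--27]{Da}. The first is the large sieve inequality in its dual form: if $\alpha_i\in\T$ are $Q^{-2}$-separated, then
\begin{equation}\label{e:LS}
\frac1{Q^2}\sum_{k=1}^{Q^2}\Big|\sum_iz_ie(k\alpha_i)\Big|^2\lesssim\sum_i|z_i|^2.
\end{equation}
The second is Vinogradov's estimate: if $\gcd(b,k)=1$ and $\|t-b/k\|\leq k^{-2}$, then
\begin{equation}\label{e:Vin}
\sum_{a<N}\Lambda'(a)e(at)\lesssim\big(Nk^{-1/2}+N^{4/5}+N^{1/2}k^{1/2}\big)\log^4N.
\end{equation}
The third follows from the Siegel--Walfisz theorem: for fixed $A$, if $\gcd(b,k)=1$ and $k,N|u|\leq\log^AN$, then
\begin{equation}\label{e:SW}
\sum_{a<N}\Lambda'(a)e\Big(a\Big(\frac bk+u\Big)\Big)=\frac{\mu(k)}{\varphi(k)}\sum_{0\leq a<N}e(au)+O_A\big(N\log^{-A}N\big).
\end{equation}
Estimates \eqref{e:Vin} and \eqref{e:SW} are usually stated for the von Mangoldt function; higher prime powers contribute only $O(N^{1/2})$.

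\section{A Multi-Frequency Maximal Estimate}\label{s:multi}

We first show that few frequencies in $\FF_Q$ interact with any given one. The next two lemmas follow the method used to distribute missing-digit sets in progressions; see \cite{DM,Ko,M1}.

\begin{lemma}\label{l:spaced}
Let $s\geq1$ and $L\geq0$ be integers, and let $t_i\in\T$ be $d^{-L}$-separated. Then
\[
\int_\T|P_L|^s\leq\Big(\frac{\kappa_s}d\Big)^L,\qquad
\sum_i\sup_{\|t-t_i\|\leq d^{-L}}|P_L(t)|^s\lesssim\kappa_s^L.
\]
\end{lemma}

\begin{proof}
Since $P_L(t)=m(t)P_{L-1}(dt)$,
\[
\int_\T|P_L|^s=\int_0^1\frac1d\sum_{b=0}^{d-1}\Big|m\Big(\frac{u+b}d\Big)\Big|^s|P_{L-1}(u)|^s\,du\leq\frac{\kappa_s}d\int_\T|P_{L-1}|^s,
\]
and the first bound follows by induction. For the second, let $F:=P_L^s$ and $I_i:=[t_i-d^{-L},t_i+d^{-L}]$. Then $\sup_{I_i}|F|\leq d^L\int_{I_i}|F|+\int_{I_i}|F'|$, and the $I_i$ have bounded overlap. As $F$ has degree at most $sd^L$, Bernstein's inequality gives $\|F'\|_{L^1}\lesssim d^L\|F\|_{L^1}$. Now apply the first bound.
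\end{proof}

\begin{lemma}\label{l:farey}
For every $\varepsilon>0$ there is $K$ such that, whenever $Q\geq2$ and $n\geq K\log Q$,
\[
\sup_\beta\sum_{\theta\in\FF_Q}|P_n(\beta-\theta)|\lesssim Q^\varepsilon.
\]
\end{lemma}

\begin{proof}
Choose $s$ with $\kappa_s\leq d^{\varepsilon/2}$, and let $L$ be minimal with $d^L\geq Q^2$. If $K$ is large then $n\geq sL$, so
\[
|P_n(t)|\leq\prod_{i=0}^{s-1}|P_L(d^{iL}t)|\leq\frac1s\sum_{i=0}^{s-1}|P_L(d^{iL}t)|^s.
\]
Multiplication by $d^{iL}$ permutes $\FF_Q$, which is $Q^{-2}$-separated. By Lemma \ref{l:spaced}, the sum over $\theta$ is $\lesssim\kappa_s^L\lesssim Q^\varepsilon$.
\end{proof}

The next lemma is Bourgain's chaining argument \cite{B2}, expressed in terms of variation as in \cite{NOT}.

\begin{lemma}\label{l:chain}
Let $\phi_1,\dots,\phi_J$ be functions on a probability space with $|\phi_i|\leq1$ and $\|\sum_iz_i\phi_i\|_{L^2}\lesssim|z|$ for all $z\in\mathbb C^J$, where $|z|$ is the Euclidean norm. Then for every $r>2$ and every sequence $(v_n)_{n\geq n_0}$ in $\mathbb C^J$,
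\[
\Big\|\sup_n\Big|\sum_iv_n(i)\phi_i\Big|\Big\|_{L^2}\lesssim|v_{n_0}|+J^{\frac12-\frac1r}\,\mathcal V^r(v_n).
\]
\end{lemma}

\begin{proof}
We may assume that the sequence is finite and $\mathcal V^r(v_n)=1$. For $l\geq0$, let $N_l$ be a maximal subset of $\{v_n\}$ with pairwise distances greater than $2^{-l}$; we can take $N_0=\{v_{n_0}\}$. Listing $N_l$ in order of appearance shows that $|N_l|\leq1+2^{lr}$. Link each point of $N_l$ to a point of $N_{l-1}$ at distance at most $2^{1-l}$.

Let $L$ be minimal with $2^{Lr}\geq J$. Each $v_n$ is the sum of $v_{n_0}$, one link from each level $1\leq l\leq L$, and a remainder of norm at most $2^{-L}$. Bounding the maximum over the links of level $l$ by their square sum, that level contributes $\lesssim2^{l(r/2-1)}$. The remainder contributes at most $J^{1/2}2^{-L}$, by Cauchy--Schwarz. The total of these is $\lesssim J^{1/2-1/r}$.
\end{proof}

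\begin{proof}[Proof of Theorem \ref{t:multi}]
It suffices to obtain the bound $Q^{2\varepsilon}$. Take $K$ from Lemma \ref{l:farey}, and set
\[
n_1:=\lceil K\log Q\rceil,\qquad n_2:=n_1+Q^8.
\]
The multiplier of $B^w_{n,y}$ is
\[
\mathfrak m_{n,y}(\beta)=\sum_{\theta\in\FF_Q}\lambda_\theta\,e\big(-d^ny(\beta-\theta)\big)P_n(\beta-\theta).
\]
Both $|m(t)-1|$ and $|e(-yt)-1|$ are $\lesssim_y\|t\|$. So \eqref{e:TV} and Lemma \ref{l:farey} give, uniformly in $\beta$,
\begin{equation}\label{e:multTV}
|\mathfrak m_{n_1,0}|+\sum_{n\geq n_1}\big(|\mathfrak m_{n+1,0}-\mathfrak m_{n,0}|+|\mathfrak m_{n,y}-\mathfrak m_{n,0}|\big)\lesssim_yQ^\varepsilon.
\end{equation}
By Plancherel, the square function of $B^w_{n,y}f-B^w_nf$, $n\geq n_1$, is acceptable. We may therefore take $y=0$.

\smallskip
\emph{The range $n_1\leq n\leq n_2$.} Splitting $[n_1,n)$ into dyadic pieces, as in the Rademacher--Menshov inequality, we have
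\[
\max_{n_1\leq n\leq n_2}|B^w_nf|\leq|B^w_{n_1}f|+\sum_{2^l\leq Q^8}\Big(\sum_{i\geq0}\big|B^w_{n_1+(i+1)2^l}f-B^w_{n_1+i2^l}f\big|^2\Big)^{1/2}.
\]
There are $O(\log Q)$ terms. By \eqref{e:multTV} and Plancherel, each has $\ell^2$ norm $\lesssim Q^\varepsilon\|f\|_{\ell^2}$.

\smallskip
\emph{The range $n\geq n_2$.} With $f_\theta(x):=e(-\theta x)f(x)$,
\[
B^w_nf(x)=\sum_{\theta\in\FF_Q}\lambda_\theta e(\theta x)B_nf_\theta(x).
\]
By Plancherel, \eqref{e:influence}, and $|\FF_Q|\leq Q^2$,
\[
\sum_{j<n_2}\sum_\theta\|(I-S_{d^j})B_{n_2}f_\theta\|_{\ell^2}^2\lesssim Q^2\|f\|_{\ell^2}^2.
\]
Since $n_2\geq Q^8$, there is a power $h=d^j$ for which the inner sum is $\lesssim Q^{-6}\|f\|_{\ell^2}^2$. For $1\leq k\leq Q^2$, \eqref{e:tail} and Cauchy--Schwarz then give
\[
\sum_\theta\Big\|\sup_{n\geq n_2}|B_nf_\theta(\cdot+kh)-B_nf_\theta|\Big\|_{\ell^2}
\lesssim k\sum_\theta\|(I-S_h)B_{n_2}f_\theta\|_{\ell^2}\lesssim\|f\|_{\ell^2}.
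\]
Put $v_n(x,\theta):=\lambda_\theta e(\theta x)B_nf_\theta(x)$. Translating $x$ by $kh$ and averaging in $k$, we obtain
\[
\Big\|\sup_{n\geq n_2}|B^w_nf|\Big\|_{\ell^2}^2\lesssim\|f\|_{\ell^2}^2+\sum_x\frac1{Q^2}\sum_{k=1}^{Q^2}\sup_{n\geq n_2}\Big|\sum_\theta v_n(x,\theta)e(kh\theta)\Big|^2.
\]

The points $h\theta$ are a permutation of $\FF_Q$. So by \eqref{e:LS}, Lemma \ref{l:chain} applies to the functions $k\mapsto e(kh\theta)$. By Minkowski's inequality, the $r$-variation of the vector $v_n(x,\cdot)$ is at most the $\ell^2$ norm of the $r$-variations of its coordinates. Using \eqref{e:tail} and Lemma \ref{l:farey}, we bound the last sum by a multiple of
\[
Q^{2-4/r}\sum_\theta\|B_{n_2}f_\theta\|_{\ell^2}^2
=Q^{2-4/r}\int_\T\sum_\theta|P_{n_2}(\beta-\theta)|^2|\widehat f(\beta)|^2\,d\beta
\lesssim Q^{2-4/r+\varepsilon}\|f\|_{\ell^2}^2.
\]
Taking $r$ close to $2$ finishes the proof.
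\end{proof}

\section{Estimates on \texorpdfstring{$\ell^p$}{lp}}\label{s:lp}

To reach all $p>1$ we need an auxiliary bound for the unweighted averages, which \cite{BIK} treats for $p\geq2$. From that paper we take the splitting of the digits by parity, and a telescoping correction for their nonzero mean. In place of Plancherel's theorem we use a monotonicity argument of Bellman type; compare \cite{DV}.

\begin{proposition}\label{p:lp}
For $1<p<\infty$, $\ \|\sup_n|B_nf|\,\|_{\ell^p}\lesssim\|f\|_{\ell^p}$.
\end{proposition}

\begin{proof}
Let $f\geq0$ be finitely supported. Let $E_2,E_4,\dots$ be disjoint sets whose union $E$ is finite. We claim that
\begin{equation}\label{e:claim}
\sum_n\langle B_nf,\one_{E_n}\rangle\leq C_0\Big(|E|+\sum_xf(x)\log(2+f(x))\Big).
\end{equation}
Grant this, and let $f^*$ be the supremum of $B_nf$ over even $n\geq2$. Then $|\{f^*>2C_0\}|\leq\sum f\log(2+f)$. Applying this to $\lambda^{-1}f\one_{\{f>\lambda\}}$ gives
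\[
|\{f^*>(2C_0+1)\lambda\}|\leq\sum_{x:f(x)>\lambda}\frac{f(x)}\lambda\log\Big(2+\frac{f(x)}\lambda\Big).
\]
Integration against $\lambda^{p-1}d\lambda$ yields $\|f^*\|_{\ell^p}\lesssim\|f\|_{\ell^p}$. This suffices, since $B_nf\leq qB_{n+1}f$.

\smallskip
\emph{Setup.} Let $\bar a$ be the mean digit, and put
\[
c:=\frac{\bar a}{d-1}\in(0,1),\qquad U_j:=(1-c)I+cS_{-d^j}.
\]
For the rest of the proof $j\geq0$ is even, and $z:=S_{d^j}$. Then $U_{j+2}M_{j+1}M_j-U_j=\pi(z)$ for a Laurent polynomial $\pi$ independent of $j$. We have $\pi(1)=0$ and $\pi'(1)=-cd^2+\bar a(d+1)+c=0$. So, for another Laurent polynomial $\pi_1$,
\begin{equation}\label{e:drift}
U_{j+2}M_{j+1}M_j-U_j=(I-z^{-1})\pi_1(z)(I-z).
\end{equation}
We apply the odd digits to $f$ and the even digits to the sets $E_n$:
\[
u_j:=M_1M_3\cdots M_{j-1}(1+f),\qquad v_j:=M_0^*M_2^*\cdots M_{j-2}^*\one_{\bigcup_{n>j}E_n}.
\]
Thus $u_j\geq1$ and $0\leq v_j\leq1$. With $\psi(v):=v+v^2$, define
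\[
\Psi_j:=\langle U_ju_j,\psi(v_j)\rangle,\qquad
\sigma_j:=\big(M_j^*(v_j^2)-(M_j^*v_j)^2\big)^{1/2},\qquad
\delta_j:=\|(I-z)\sqrt{u_j}\|_{\ell^2}.
\]

\smallskip
\emph{One step.} We have $M_j^*v_j=v_{j+2}+\gamma$, where $\gamma:=M_0^*M_2^*\cdots M_j^*\one_{E_{j+2}}\geq0$. Hence
\[
M_j^*\psi(v_j)=\psi(M_j^*v_j)+\sigma_j^2\geq\psi(v_{j+2})+\gamma+\sigma_j^2.
\]
Pair this with $U_{j+2}u_{j+2}=U_{j+2}M_{j+1}u_j$, which is at least $(1-c)u_{j+2}\geq(1-c)u_j/q$. Since $\langle u_{j+2},\gamma\rangle\geq\langle B_{j+2}f,\one_{E_{j+2}}\rangle$, \eqref{e:drift} gives
\begin{equation}\label{e:step}
(1-c)\langle B_{j+2}f,\one_{E_{j+2}}\rangle+\frac{1-c}q\|\sigma_j\sqrt{u_j}\|_{\ell^2}^2\leq\Psi_j-\Psi_{j+2}+X_j,
\end{equation}
where $X_j:=\langle\pi_1(z)(I-z)u_j,(I-z)\psi(v_j)\rangle$.

Now $\sigma_j(x)^2$ is the variance of $v_j(x+ad^j)$ over $a\in D$. So $\sigma_j\leq1$, and $|v_j(x+ad^j)-v_j(x)|\lesssim\sigma_j(x)$ for each $a\in D$. As $1$ is an integer combination of the digits, it follows that
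\[
|(I-z)\psi(v_j)|\leq3|(I-z)v_j|\lesssim\sum_{|l|\leq C}z^l\sigma_j.
\]
Also $|(I-z)u_j|=|(I-z)\sqrt{u_j}|\,(\sqrt{u_j}+z\sqrt{u_j})$. By Cauchy--Schwarz, and $\|(z^l-I)\sqrt{u_j}\|_{\ell^2}\leq|l|\delta_j$,
\[
|X_j|\lesssim\delta_j\sum_{|l|\leq C'}\|\sigma_j\,z^l\sqrt{u_j}\|_{\ell^2}\lesssim\delta_j\big(\|\sigma_j\sqrt{u_j}\|_{\ell^2}+\delta_j\big).
\]
We absorb the first term into the left side of \eqref{e:step} and sum over $j$. Since $0\leq\Psi_j$ and $\Psi_0\leq2|E|+2\|f\|_{\ell^1}$, we get
\begin{equation}\label{e:summed}
\sum_n\langle B_nf,\one_{E_n}\rangle\lesssim|E|+\|f\|_{\ell^1}+\sum_j\delta_j^2.
\end{equation}

\smallskip
\emph{Entropy.} First, $\delta_0^2\leq4\|\sqrt{1+f}-1\|_{\ell^2}^2\leq4\|f\|_{\ell^1}$. Let $j\geq2$. For nonnegative $g,g'$, the triangle inequality in $\ell^2(D)$ gives
\[
\big|\sqrt{M_{j-1}g}-\sqrt{M_{j-1}g'}\big|^2\leq M_{j-1}\big|\sqrt g-\sqrt{g'}\big|^2.
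\]
Since $d$ is an integer combination of the digits, we deduce that
\[
\delta_j\leq\|(I-S_{d^j})\sqrt{u_{j-2}}\|_{\ell^2}\lesssim\max_{a\in D}\|(I-S_{ad^{j-1}})\sqrt{u_{j-2}}\|_{\ell^2}.
\]
Let $\eta(t):=t\log t$. From $t\log t-t+1\geq(\sqrt t-1)^2$ we see that positive numbers $(t_a)_{a\in D}$ with mean $\bar t$ satisfy
\[
\frac1q\sum_{a\in D}\eta(t_a)-\eta(\bar t)\geq\frac1q\sum_{a\in D}\big(\sqrt{t_a}-\sqrt{\bar t}\big)^2.
\]
Take $t_a=u_{j-2}(x-ad^{j-1})$, so that $\bar t=u_j(x)$, and sum over $x$. This gives
\[
\delta_j^2\lesssim\sum_x\eta(u_{j-2}(x))-\sum_x\eta(u_j(x)).
\]
As $\eta(u_j)\geq0$, the sum over $j\geq2$ is $\lesssim\sum_x\eta(1+f(x))\lesssim\sum_xf\log(2+f)$. With \eqref{e:summed}, this proves \eqref{e:claim}.
\end{proof}

We now interpolate. The use of high moments of Ramanujan sums for this purpose is familiar from the study of averages along all primes; see \cite{HKLY}.

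\begin{proposition}\label{p:ram}
For $1<p<\infty$ there are $K,\gamma>0$ with the following property. If $Q\geq2$ is an integer and $w=\sum^\flat_{k\leq Q}\lambda_kc_k$ with $|\lambda_k|\leq1$, then
\[
\Big\|\sup_{n\geq K\log Q}|B^w_nf|\Big\|_{\ell^p}\lesssim Q^{1-\gamma}\|f\|_{\ell^p}.
\]
\end{proposition}

\begin{proof}
On $\ell^2$, Theorem \ref{t:multi} gives the bound $Q^\varepsilon$. By interpolation, it is enough to prove the bound $Q^{1+\varepsilon}$ on $\ell^{p_0}$ for every $1<p_0<\infty$ and $\varepsilon>0$, with $K$ depending on $p_0$ and $\varepsilon$.

Let $\tau_Q(a)$ count the divisors $k\leq Q$ of $a$ which are coprime to $d$. Then
\[
|w(a)|\leq\sumf_{k\leq Q}\gcd(k,a)\leq Q\,\tau_Q(a).
\]
Choose an integer $s$ whose dual exponent $s'$ is less than $p_0$. Grouping $s$-tuples of divisors by their least common multiple, and using the divisor bound, we have
\[
\tau_Q(a)^s\leq\sum_{\substack{k\leq Q^s,\ k\mid a\\ \gcd(k,d)=1}}\tau(k)^s
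\lesssim Q^\varepsilon\sum_{\substack{k\leq Q^s\\ \gcd(k,d)=1}}\frac1k\sum_{b=0}^{k-1}e(-ab/k).
\]
Average over $a\in\DD_n$, where $n\geq K\log Q$ and $K$ is large. By Lemma \ref{l:farey},
\[
\frac1{q^n}\sum_{a\in\DD_n}\tau_Q(a)^s\lesssim Q^\varepsilon\log Q\sum_{\theta\in\FF_{Q^s}}|P_n(\theta)|\lesssim Q^{2\varepsilon}.
\]
H\"older's inequality now gives $|B^w_nf|\lesssim Q^{1+\varepsilon}(B_n|f|^{s'})^{1/s'}$. We conclude by Proposition \ref{p:lp} with exponent $p_0/s'$.
\end{proof}

\section{Two Models for the Primes}\label{s:primes}

\subsection{A Majorant}
For the maximal inequality we only need Selberg's sieve. Its Fourier expansion goes back to \cite{RR,GT}; we require the following asymptotic form. For $R\geq2$, put
\[
G(R):=\sumf_{k\leq R}\frac1{\varphi(k)},\qquad
\beta_R(a):=\frac1{G(R)}\Big(\sumf_{k\leq R}\frac{\mu(k)}{\varphi(k)}c_k(a)\Big)^2.
\]
It is standard that $G(R)\geq\frac{\varphi(d)}d\log R$.

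\begin{lemma}\label{l:selberg}
We have $\beta_R\geq0$, and $\beta_R(a)=G(R)$ for every prime $a>R$. Moreover $\beta_R=\sum^\flat_{k\leq R^2}b_R(k)c_k$, where for every $\varepsilon>0$,
\[
b_R(k)=\frac{\mu(k)}{\varphi(k)}+O\Big(\frac{k^{\varepsilon-1}}{\log R}\Big).
\]
\end{lemma}

\begin{proof}
If $a>R$ is prime then $c_k(a)=\mu(k)$ for all $k\leq R$, which gives the first assertions.

For a prime $\ell$ we have $c_\ell^2=(\ell-1)+(\ell-2)c_\ell$. So for squarefree $g$,
\[
c_g^2=\sum_{lh=g}\varphi(l)\varphi_2(h)c_h,\qquad\varphi_2(h):=\prod_{\ell\mid h}(\ell-2).
\]
Expand the square in $\beta_R$, writing the two summation variables as $gu$ and $gv$ with $g,u,v$ pairwise coprime. Collecting the coefficient of $c_k$ gives
\[
b_R(k)=\frac1{G(R)\varphi(k)}\sum_{uvh=k}\mu(uv)\frac{\varphi_2(h)}{\varphi(h)}\,G_k\Big(\frac R{h\max(u,v)}\Big),
\]
where $G_k(Y)$ is the sum of $1/\varphi(l)$ over squarefree $l\leq Y$ coprime to $kd$. In particular $b_R(k)=0$ for $k>R^2$.

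Define $G(Y):=G_1(Y)$ for all $Y>0$. Sorting its terms by their greatest common divisor with $k$ shows that $G(Y)=\sum_{h\mid k}G_k(Y/h)/\varphi(h)$. Since $\sum_{h\mid k}1/\varphi(h)=k/\varphi(k)$,
\[
G(Y)\leq\frac k{\varphi(k)}G_k(Y)\leq G(kY).
\]
Also $G(2Y)-G(Y)\lesssim1$ for all $Y>0$. Hence, for $R/k\leq Y\leq R$,
\[
G_k(Y)=\frac{\varphi(k)}k\big(G(R)+O(\log2k)\big).
\]
Substitute this into the formula for $b_R(k)$. The error is $O(\tau(k)^2\log(2k)/(k\log R))$, and the main term is
\[
\frac1k\prod_{\ell\mid k}\Big(-2+\frac{\ell-2}{\ell-1}\Big)=\frac{\mu(k)}{\varphi(k)}.\qedhere
\]
\end{proof}

\subsection{An Approximant}
For $Q\in\{2,4,8,\dots\}$, let $I_Q:=(Q/2,Q]$, except that $I_2:=[1,2]$. Define
\begin{equation}\label{e:wQ}
w_Q:=\sumf_{k\in I_Q}\frac{\mu(k)}{\varphi(k)}c_k,\qquad
\chi(a):=\frac d{\varphi(d)}\one_{\gcd(a,d)=1},\qquad
W_Q:=\chi\cdot\sumf_{k\leq Q}\frac{\mu(k)}{\varphi(k)}c_k.
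\end{equation}
Given $B>0$, let $Q_n$ be the least power of two exceeding $n^B$. Convergence will follow if, for some $B$ and every $y\in\CC$,
\begin{equation}\label{e:FU}
\sup_\beta\Big|\frac1{q^n}\sum_{a\in d^ny+\DD_n}(\Lambda'-W_{Q_n})(a)\,e(a\beta)\Big|\lesssim_y\frac1n.
\end{equation}
The next proposition is Maynard's circle method argument \cite{M1}, made uniform in $\beta$. A related approximation appears in \cite{LS}.

\begin{proposition}\label{p:FU}
If $\kappa<d^{1/5}$, then \eqref{e:FU} holds with $B=50$.
\end{proposition}

\begin{proof}
Write $\kappa=d^\alpha$, so that $0<\alpha<1/5$. Constants in this proof may depend on $y$, and we may assume that $n$ is large. Let $N:=d^n(y+1)$, $Q:=Q_n$, and
\[
\Delta(t):=\sum_{0\leq a<N}(\Lambda'-W_Q)(a)e(at).
\]
By Fourier inversion, the expression inside the supremum in \eqref{e:FU} is at most
\begin{equation}\label{e:integral}
\int_\T|P_n(t-\beta)|\,|\Delta(t)|\,dt.
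\end{equation}
For $H\geq1$, let $\MM(H)$ be the union of the arcs $\|t-b/k\|\leq H/(kN)$, over reduced fractions with $k\leq H$.

\smallskip
\emph{The Cantor factor.} We claim that
\begin{equation}\label{e:hybrid}
\int_{\MM(H)}|P_n(t-\beta)|\,dt\lesssim H^{2\alpha}/N.
\end{equation}
Consider the arcs with $Y\leq k<2Y$, where $Y\leq H$ is a power of two. Let $L,L'\geq0$ be minimal with $d^L\geq4Y^2$ and $d^{L'}\geq H/Y$. The centres are $d^{-L}$-separated, and the radii are at most $d^{L'-n}$.

If $L+L'>n$, Lemma \ref{l:spaced} bounds the integral over all of $\T$ by $d^{-n}\kappa^{L+L'}$. Otherwise we use
\[
|P_n(t)|\leq|P_L(t)|\,|P_{L'}(d^{n-L'}t)|.
\]
The second factor has period $d^{L'-n}$, so by Lemma \ref{l:spaced} its integral over each arc is at most $2d^{-n}\kappa^{L'}$. The radii are at most $d^{-L}$, so the suprema of the first factor over the arcs sum to $O(\kappa^L)$, by the same lemma. In both cases these arcs contribute $\lesssim d^{-n}\kappa^{L+L'}\lesssim(YH)^\alpha/N$. Summing over $Y$ gives \eqref{e:hybrid}.

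\smallskip
\emph{The prime factor.} Put $H_0:=dQ$. Since $\chi=\sum_{k\mid d}\frac{\mu(k)}{\varphi(k)}c_k$, we have $W_Q=\sum_{k\in\mathcal K}\frac{\mu(k)}{\varphi(k)}c_k$, where $\mathcal K\subset[1,H_0]$ contains every squarefree $k\leq Q$. Let $b/k$ be a closest point to $t$ among the reduced fractions with denominator at most $H_0$. All the others are at distance at least $1/(2H_0^2)$ from $t$. Therefore
\begin{equation}\label{e:What}
\sum_{0\leq a<N}W_Q(a)e(at)=\one_{\mathcal K}(k)\frac{\mu(k)}{\varphi(k)}\sum_{0\leq a<N}e\Big(a\Big(t-\frac bk\Big)\Big)+O(H_0^3).
\end{equation}

If $t\in\MM(H_0)$, compare \eqref{e:What} with \eqref{e:SW}. The main terms cancel unless $k>Q$, in which case they are at most $N/\varphi(k)$. So
\begin{equation}\label{e:major}
|\Delta(t)|\lesssim NQ^{-1/2},\qquad t\in\MM(H_0).
\end{equation}

Now let $H_0\leq H\leq N^{2/5}$ and $t\notin\MM(H)$. Then \eqref{e:What} is $\lesssim\frac k{\varphi(k)}\frac NH+H_0^3\lesssim NH^{-1/2}\log N$. By Dirichlet's theorem there is a reduced fraction $b'/k'$ with $k'\leq N/H$ and $\|t-b'/k'\|\leq H/(k'N)$, and necessarily $k'>H$. Applying \eqref{e:Vin}, we get
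\begin{equation}\label{e:minor}
|\Delta(t)|\lesssim NH^{-1/2}\log^4N,\qquad t\notin\MM(H).
\end{equation}

Finally, split $\T$ into $\MM(H_0)$, the sets $\MM(2H)\setminus\MM(H)$ with $H=2^iH_0\leq N^{2/5}$, and the remainder. On the remainder we use $|\Delta|\lesssim N^{4/5}\log^4N$ and $\int_\T|P_n|\lesssim N^{\alpha-1}$. Elsewhere we use \eqref{e:hybrid}, \eqref{e:major} and \eqref{e:minor}. Thus \eqref{e:integral} is
\[
\lesssim n^4\big(Q^{2\alpha-1/2}+N^{\alpha-1/5}\big)\lesssim n^{-1},
\]
because $2\alpha-1/2<-1/10$ and $Q\geq n^{50}$.
\end{proof}

\section{Proofs of the Main Theorems}\label{s:proofs}

We start with the maximal inequality.

\begin{proof}[Proof of Theorem \ref{t:max}]
By transference we may work on $\Z$, with $f\geq0$. If $n\geq2$ and $d^{n-1}\leq N<d^n$, then $\CC_N\subset\DD_n$ and $|\CC_N|\gtrsim q^n$. So it is enough to bound
\begin{equation}\label{e:target}
\sup_n\frac n{q^n}\sum_{a\in\DD_n,\ a\text{ prime}}f(x-a).
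\end{equation}
Take $K\geq1$ and $\gamma$ from Proposition \ref{p:ram}, and put $R_n:=2^{\lfloor n/2K\rfloor}$. The terms with $n<2K$ are bounded by $2K\sup_nB_nf$, so assume that $n\geq2K$.

The primes $a\leq R_n$ in $\DD_n$ lie in $\DD_{n'}$, where $n':=\lfloor n/2\rfloor+1$. They contribute at most $nq^{n'-n}B_{n'}f\lesssim B_{n'}f$. For the larger primes, Lemma \ref{l:selberg} gives $n\lesssim\beta_{R_n}(a)$. By Proposition \ref{p:lp}, it remains to bound $\sup_nB_n^{\beta_{R_n}}f$.

By Lemma \ref{l:selberg},
\[
\beta_{R_n}=\sum_{Q\leq R_n^2}(w_Q+w_{Q,n}),
\]
where $Q$ runs over $\{2,4,8,\dots\}$. Here $w_Q$ and $w_{Q,n}$ are combinations of the $c_k$ with $k\in I_Q$ squarefree and coprime to $d$. Their coefficients are $O(Q^{\gamma/2-1})$ and $O(n^{-1}Q^{\gamma/2-1})$ respectively. Since $Q\leq R_n^2$ implies $n\geq K\log Q$, Proposition \ref{p:ram} gives
\begin{align*}
\Big\|\sup_nB_n^{\beta_{R_n}}f\Big\|_{\ell^p}
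&\leq\sum_Q\Big\|\sup_{n\geq K\log Q}|B_n^{w_Q}f|\Big\|_{\ell^p}
+\Big(\sum_n\Big(\sum_{Q\leq R_n^2}\|B_n^{w_{Q,n}}f\|_{\ell^p}\Big)^p\Big)^{1/p}\\
&\lesssim\sum_QQ^{-\gamma/2}\Big(1+\Big(\sum_nn^{-p}\Big)^{1/p}\Big)\|f\|_{\ell^p}\lesssim\|f\|_{\ell^p}.\qedhere
\end{align*}
\end{proof}

Theorem \ref{t:main} is the combination of Proposition \ref{p:FU} with the next statement, which holds in every base.

\begin{proposition}\label{p:cond}
Suppose that \eqref{e:FU} holds for some $B$ and every $y\in\CC$, and that some digit in $D$ is coprime to $d$. Then the conclusions of Theorem \ref{t:main} hold.
\end{proposition}

\begin{proof}
We first treat $f\in L^2(X)\cap L^\infty(X)$.

\smallskip
\emph{Blocks.} Fix $y\in\CC$. By \eqref{e:FU} and transference, $\sum_n\|B_{n,y}^{\Lambda'-W_{Q_n}}f\|_{L^2}^2<\infty$. So these functions tend to zero almost everywhere.

For fixed $Q$, the weight $W_Q$ is periodic. Apply Theorem \ref{t:BIK} to the product of $X$ with the corresponding finite rotation. This shows that $B_n^{W_Q}f$ converges almost everywhere, say to $L_Qf$. As $W_Q$ is a finite combination of characters, \eqref{e:TV} gives
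\[
\sum_n\|B_{n,y}^{W_Q}f-B_n^{W_Q}f\|_{L^2}^2<\infty.
\]
Hence $B^{W_Q}_{n,y}f\to L_Qf$ almost everywhere as well.

Next, $W_{Q_n}-W_Q$ is the sum of $\chi w_{Q'}$ over powers of two $Q<Q'\leq Q_n$. The function $\chi$ is a combination of $d$ characters, each of which can be absorbed on $\Z$ by modulating $f$. The Fourier coefficients of $w_{Q'}$ are $O(Q'^{-3/4})$. So Theorem \ref{t:multi} with $\varepsilon=1/4$ gives, after transference,
\[
\Big\|\sup_{n\geq K\log Q'}|B_{n,y}^{\chi w_{Q'}}f|\Big\|_{L^2}\lesssim_yQ'^{-1/2}\|f\|_{L^2}.
\]
Since $n\geq K\log Q_n$ for all large $n$, we conclude that
\[
\Big\|\limsup_{n\to\infty}|B^{\Lambda'}_{n,y}f-L_Qf|\Big\|_{L^2}\lesssim_yQ^{-1/2}\|f\|_{L^2}.
\]
It follows that $L_Qf$ converges in $L^2$ to some $Lf$ as $Q\to\infty$, and that
\begin{equation}\label{e:blocks}
B^{\Lambda'}_{n,y}f\longrightarrow Lf\quad\text{almost everywhere, for every }y\in\CC.
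\end{equation}

Apply this to the one-point system. By the last part of Lemma \ref{l:basic}, only the term $k=1$ in \eqref{e:wQ} contributes to $L_Q1$. Thus
\begin{equation}\label{e:mass}
\frac1{q^n}\sum_{a\in d^ny+\DD_n}\Lambda'(a)\longrightarrow\mathfrak S:=\frac1q\sum_{a\in D}\chi(a)>0.
\end{equation}
In particular $|Lf|\leq\mathfrak S\|f\|_{L^\infty}$.

\smallskip
\emph{All times.} Fix $s\geq1$. For large $N$, choose $n$ with $d^{n+s}\leq N<d^{n+s+1}$. Then $\CC\cap[0,N]$ consists of at least $q^s$ complete blocks $d^ny+\DD_n$, together with part of at most one more, and all of these have $y\in\DD_{s+1}$. By \eqref{e:blocks} and \eqref{e:mass}, for almost every $x$,
\[
\limsup_{N\to\infty}\Big|\frac1{|\CC_N|}\sum_{a\in\PP_N}(\log a)f(T^ax)-Lf(x)\Big|\lesssim q^{-s}\|f\|_{L^\infty}.
\]
As $s$ is arbitrary, the left side vanishes.

To remove the weight, note that for every $\varepsilon>0$,
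\[
\sum_{a\in\PP_N}(\log N-\log a)\leq\varepsilon|\PP_N|\log N+|\CC_{N^{1-\varepsilon}}|\log N,
\]
and that the last term is $o(|\CC_N|)$. The one-point system therefore gives $|\PP_N|\sim\mathfrak S|\CC_N|/\log N$. In general we get $\Pi_Nf\to Lf/\mathfrak S$ almost everywhere.

Suppose that $\nu$ is a probability measure, $T$ is totally ergodic, and $\int f\,d\nu=0$. Then the spectral measure of $f$ has no rational atoms. By Lemma \ref{l:basic}, the multipliers of $B_n^{W_Q}$ tend boundedly to zero at every irrational. So $L_Qf=0$ for all $Q$, and $Lf=0$.

\smallskip
\emph{General $f$.} By Theorem \ref{t:max} and the asymptotic for $|\PP_N|$, the operator $\sup_N|\Pi_Nf|$ is bounded on $L^p(X)$ for $1<p<\infty$. Bounded functions with support of finite measure are dense in $L^p(X)$, so both conclusions extend to all $f\in L^p(X)$.
\end{proof}

\section{The Decimal Case}\label{s:ten}

\begin{proof}[Proof of Corollary \ref{c:ten}]
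For one missing decimal digit, Maynard's theorem \cite[Theorem 1.1]{M2} states that $|\PP_N|$ is bounded above and below by constant multiples of $|\CC_N|/\log N$ for large $N$. The maximal inequality thus follows from Theorem \ref{t:max}.

For the second assertion, let $a_1<a_2<\cdots$ be the primes in $\CC$. Suppose that the spectral measure of $f\in L^2(X)$ has a bounded density. Then
\[
\Big\|\sum_iz_i\,f\circ T^{a_i}\Big\|_{L^2}^2\lesssim_f\sum_i|z_i|^2
\]
for all finitely supported $(z_i)$. This is the only property of an orthonormal system used in the Rademacher--Menshov theorem, so $\sum_ii^{-1}f(T^{a_i}x)$ converges almost everywhere. By Kronecker's lemma, $\Pi_Nf\to0$ almost everywhere.

When the spectrum is absolutely continuous, such $f$ are dense among the mean-zero functions in $L^2(X)$. The maximal inequality extends the convergence first to $L^2(X)$, and then to $L^p(X)$ for all $1<p<\infty$.
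\end{proof}

\end{document}
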